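\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Tri}[1]{\mathbf{Tricat}(3)_{#1}}
\newcommand{\CMon}{\mathbf{CMon}}
\newcommand{\adj}{^{\bullet}}

\title{Triply degenerate tricategories and commutative monoids:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng and Gurski showed that triply degenerate tricategories form a tricategory triequivalent to the category of commutative monoids, and that the corresponding comparison fails in dimensions 1, 2 and 4. We give a short proof of all four statements. The method is to measure each 3-cell against chosen trivialisations of its source and target. This removes every bicategorical constraint from the axioms at once, and what remains is solved by counting. We use no coherence theorem for tricategories. We also correct the original description of the tritransformations.
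\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The Periodic Table of Baez and Dolan \cite{bd} predicts what is left of a weak $n$-category when each of its lowest dimensions contains a single cell. This note is about one entry. A tricategory with one 0-cell, one 1-cell and one 2-cell is called \emph{triply degenerate}, and it ought to be a commutative monoid. Its 3-cells do form such a monoid, but its constraints survive as extra invertible elements. To make the prediction true one has to compare the two kinds of structure together with their morphisms.

\subsection{Totalities of structures}

We work with Gurski's algebraic form \cite{thesis,book} of the definitions of Gordon, Power and Street \cite{gps}. Triply degenerate tricategories, weak functors, tritransformations, trimodifications and perturbations are the cells of dimensions 0 to 4 of a globular set. Following \cite{cg2}, let $\Tri{j}$ be its part of dimension at most $j$, with the usual composites and identities. Let $\CMon_j$ be the category of commutative monoids, made into a $j$-category by adding identity cells. Passing to the monoid of 3-cells gives a map
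\[ \xi_j\colon \Tri{j}\longrightarrow \CMon_j . \]

As in \cite{cg1}, a functor is a \emph{$j$-equivalence} if it is surjective on objects up to internal equivalence and is locally a $(j-1)$-equivalence; a 0-equivalence is a bijection. In particular a $j$-equivalence is injective on parallel $j$-cells.

\subsection{Results}

We reprove the equivalence theorem of Cheng and Gurski \cite[Theorem 1.4]{cg2}, which is Theorem~\ref{main} below. It says the following.
\begin{itemize}
\item For $j=3$ the truncation is a tricategory and $\xi_3$ is a triequivalence.
\item For $j=1,2$ the truncation is not even a $j$-category.
\item For $j=4$ the map $\xi_4$ is not an equivalence.
\end{itemize}
We do not treat the doubly and singly degenerate cases, which occupy the rest of \cite{cg2}.

The proof in \cite{cg2} is the only earlier one that we know. It turns each axiom into an explicit equation between monomials. This means finding every unitor, functor constraint, naturality cell, unit and counit in each pasting diagram, including those that are not drawn. When two axioms determine the same element, one must then check that the two answers agree.

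We avoid these calculations. We give each formal composite of 2-cells a \emph{weight}, and rescale each 3-cell by the weights of its source and target to get its \emph{value}. All the cells just listed then have value 1. The remaining freedom in the weights lets us give value 1 to $\pi$, $\mu$, $\gamma$ and $\Pi$ as well. After that, the axioms say exactly that all the other constraints have value 1.

The same argument classifies the cells of $\Tri{4}$. The answer agrees with \cite[Theorem 1.1]{cg2}, except that one condition imposed there on tritransformations must be dropped. The triequivalence depends on this correction; see Remark~\ref{correction}.

Several ingredients are borrowed. Lemma~\ref{bicat} collects results of \cite{cg1}, where they are credited in part to Leinster, together with \cite[Lemma 1.2]{cg2}. It rests on the Eckmann--Hilton argument \cite{eh}, and we include a proof. The outline of Section~\ref{overall} comes from \cite{cg2}: uniqueness of trimodifications supplies the tricategory axioms, and the negative statements come from unit laws and from perturbations. Weights are a numerical form of transport of structure along isomorphisms (compare the change of structure results in \cite{thesis,book}), and choosing them is like normalising a cocycle by a coboundary \cite{em}. Distinguishing a formal composite from the cell it denotes is standard in coherence theory; for tricategories see \cite{guthmann}. Later work has constructed other totalities of tricategories \cite{gg}, strictified their higher morphisms \cite{miranda}, and studied $n$-degenerate semi-strict $(n+1)$-categories \cite{cc}. We need none of it.

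Section~\ref{two} introduces weights and involves only bicategories. Section~\ref{three} applies them one dimension at a time and then proves the theorem. The Appendix lists what we use about the shapes of the axioms.

\section{Doubly degenerate bicategories}\label{two}

The hom-bicategory of a triply degenerate tricategory is \emph{doubly degenerate}: it has one 0-cell and one 1-cell. All bicategories in this section are of this kind. Note that they are closed under finite products.

\subsection{Basic results}

\begin{lem}\label{bicat}\leavevmode
\begin{enumerate}
\item A doubly degenerate bicategory amounts to a commutative monoid $A$ of 2-cells and an invertible $d\in A$. Both compositions of 2-cells are multiplication, the associator is $1$, and both unitors are $d$.
\item A weak functor $(A,d)\to(A',d')$ amounts to a homomorphism $H$ and an invertible $h\in A'$, its unit constraint $1\Rightarrow H1$. Its composition constraint is $\varphi_H=d'/(h\,H(d))$.
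\item A weak transformation $\sigma\colon(H,h)\Rightarrow(K,k)$ exists if and only if $H=K$. It is then unique, and its naturality cell $\sigma\circ H1\Rightarrow K1\circ\sigma$ is $k/h$.
\item A modification between parallel transformations amounts to an element of $A'$. Extending a transformation $\sigma$ to an adjoint equivalence $(\sigma,\sigma\adj,\eta_\sigma,\varepsilon_\sigma)$ amounts to choosing an invertible $\eta_\sigma\in A'$, and then $\varepsilon_\sigma=\eta_\sigma^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $A$ be the monoid of 2-cells under vertical composition. By naturality of the unitors, $x\mapsto 1*x$ and $x\mapsto x*1$ are conjugations, so they are surjective. Their images commute by interchange. Hence $A$ is commutative, both maps are the identity, and $x*y=xy$. If $c$ is the associator, the pentagon now reads $c^3=c^2$, and the triangle then says that the unitors agree. Conversely, these formulas define a bicategory for any $(A,d)$.

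(2) Naturality of $\varphi_H$ and the associativity axiom hold by commutativity. Each unit axiom reads $H(d)\,\varphi_H\,h=d'$.

(3) Let $s$ be the naturality cell, which is invertible. The axioms read $s\,H(x)=K(x)\,s$ for all $x$, $sh=k$, and $s\varphi_H=\varphi_Ks^2$. By (2), the third follows from the first two.

(4) The modification axiom reads $sx=xs$. The reverse transformation $\sigma\adj$ exists uniquely by (3), and each triangle identity reads $\varepsilon_\sigma\eta_\sigma=1$.
\end{proof}

\subsection{Weights and values}

A \emph{letter} is a name for the unique 1-cell of one of our bicategories. In particular, each adjoint equivalence supplies two letters $\sigma$ and $\sigma\adj$, naming its components. A \emph{word} is a formal expression built from letters and the symbol $1$ by composing, forming tuples, and applying weak functors. We keep different words apart even though they denote the same 1-cell.

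\begin{defn}\label{weights}
A \emph{weighting} gives each letter in $(A,d)$ an invertible \emph{weight} in $A$. For an adjoint equivalence, $w(\sigma)$ is arbitrary and we always put
\[ w(\sigma\adj)=\bigl(d\,\eta_\sigma\,w(\sigma)\bigr)^{-1}. \]
Weights extend to tuples componentwise, and to all words by
\[ w(1)=1,\qquad w(v\circ u)=d\,w(v)\,w(u),\qquad w(Hu)=h^{-1}H(w(u)). \]
The \emph{value} of a 2-cell $x$, regarded as going from the word $u$ to the word $v$, is
\[ |x|=x\,w(v)/w(u). \]
\end{defn}

One can think of $w(u)$ as a chosen isomorphism $u\cong1$. The composite of $(H,h)$ and $(K,k)$ has unit constraint $K(h)k$, so $(KH)u$ and $K(Hu)$ have the same weight, and we identify these words. Identity, constant and product functors, and composites of tuples, can likewise be expanded without changing weights.

We call the following 2-cells, taken at arbitrary words, \emph{structural}: associators and unitors, constraints of weak functors, naturality cells of weak transformations, and the units and counits of the given adjoint equivalences.

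\begin{lem}\label{values}
For every weighting:
\begin{enumerate}
\item values multiply under both compositions of 2-cells, and $|Hx|=H|x|$;
\item every structural cell has value $1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In a vertical composite the weight of the middle word cancels. In a horizontal composite the factors $d$ cancel. In $|Hx|$ the factors $h$ cancel.

(2) We must show that each cell equals the weight of its source divided by the weight of its target. This ratio is $1$ for an associator, $d$ for a unitor, and $h$ for $1\Rightarrow H1$. Put $p=w(u)$ and $q=w(v)$. For $Hv\circ Hu\Rightarrow H(v\circ u)$ and for $\sigma\circ Hu\Rightarrow Ku\circ\sigma$ the ratios are
\[
\frac{d'\,h^{-2}H(qp)}{h^{-1}H(dqp)}=\frac{d'}{h\,H(d)}
\qquad\text{and}\qquad
\frac{d'\,w(\sigma)\,h^{-1}H(p)}{d'\,k^{-1}K(p)\,w(\sigma)}=\frac kh ,
\]
where the second uses $H=K$. Finally, $\sigma\adj\circ\sigma$ and $\sigma\circ\sigma\adj$ both have weight $\eta_\sigma^{-1}$, so the ratios for the unit and counit are $\eta_\sigma$ and $\eta_\sigma^{-1}$. Every ratio agrees with Lemma~\ref{bicat}.
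\end{proof}

\section{Triply degenerate tricategories}\label{three}

We now apply Section~\ref{two} to hom-bicategories. Dimensions therefore go up by one: words denote 2-cells, and it is 3-cells that have values.

\subsection{Basic results}

We write $h_\otimes$, $h_I$ and $h_F$ for the unit constraints of the weak functors $\otimes$, $I$ and $F$ between hom-bicategories.

\begin{thm}\label{cells}
In each of the following descriptions the listed elements can be chosen freely.
\begin{enumerate}
\item A triply degenerate tricategory amounts to a commutative monoid $A$ with invertible elements $d,h_\otimes,h_I,\eta_a,\eta_l,\eta_r,\pi,\mu$.
\item A weak functor $F$ between two of these amounts to a homomorphism $\xi F\colon A\to A'$ with invertible elements $h_F,\eta_\chi,\eta_\iota,\gamma$ of $A'$.
\item For parallel $F$ and $G$ with $\xi F\neq\xi G$, there is no tritransformation $F\Rightarrow G$. If $\xi F=\xi G$, a tritransformation $\alpha\colon F\Rightarrow G$ amounts to invertible elements $\eta_\alpha,\Pi$ of $A'$.
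\item For parallel tritransformations $\alpha$ and $\beta$ there is exactly one trimodification from $\alpha$ to $\beta$.
\item A perturbation between parallel trimodifications amounts to an element of $A'$.
\end{enumerate}
\end{thm}

The next four subsections prove this. They use two observations.

First, consider the data for a triply degenerate tricategory, before its three axioms are imposed. By Lemma~\ref{bicat}(3), the transformations $l$ and $r$ exist exactly when $1\otimes x=x=x\otimes1$ for all 3-cells $x$. Since $\otimes\colon A\times A\to A$ is a homomorphism, this says that $x\otimes y=xy$, and then $a$ exists too. Consequently
\[ w(u\otimes v)=h_\otimes^{-1}\,w(u)\,w(v),\qquad |x\otimes y|=|x|\,|y|. \]

Second, call $\pi,\mu,\lambda,\rho,\omega,\gamma,\delta,\Pi,M$ and the 3-cell $m$ of a trimodification the \emph{named} cells. Each axiom governing them equates two 3-cells built from named and structural cells by composing, inverting and applying weak functors. This description covers the constraints that printed diagrams suppress. It also covers mates, since they are formed by pasting with structural cells.

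The axioms are written for arbitrary tricategories, so they never rely on two different words denoting the same 2-cell. Thus consecutive cells in a composite match as words, and the two sides have the same source word and the same target word. Each transformation has only one component here, so all occurrences of $a$, for example, are one letter with one weight. Since weights are invertible, Lemma~\ref{values} gives the following.

\begin{quote}
\textbf{Counting rule.} For any weighting, an axiom holds if and only if its two sides have the same value. The value of a side is the product of the values of the named cells in it. Here $x^{-1}$ contributes $|x|^{-1}$ and $Fx$ contributes $F|x|$.
\end{quote}

The named cells in each axiom are listed in the Appendix. Note also that from one given word to another there is exactly one 3-cell of value 1, and it is invertible.

\subsection{Tricategories}

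By Lemma~\ref{bicat} and the first observation, the data are a commutative monoid $A$, invertible elements $d,h_\otimes,h_I,\eta_a,\eta_l,\eta_r$, and four more invertible elements
\begin{align*}
\pi&\colon (1\otimes a)\circ a\circ(a\otimes1)\Rrightarrow a\circ a,
&\lambda&\colon l\otimes1\Rrightarrow l\circ a,\\
\mu&\colon (1\otimes l)\circ a\circ(r\adj\otimes1)\Rrightarrow 1,
&\rho&\colon 1\otimes r\adj\Rrightarrow a\circ r\adj .
\end{align*}
Put $w(r)=1$. The letter $a$ occurs three times in the source of $\pi$ and twice in the target. So $|\pi|$ is an invertible constant divided by $w(a)$, and exactly one choice of $w(a)$ gives $|\pi|=1$. The letter $l$ occurs once in $\mu$, so exactly one choice of $w(l)$ then gives $|\mu|=1$. We keep these weights for this tricategory from now on.

By the counting rule the three axioms are
\[ |\pi|^3=|\pi|^3,\qquad |\lambda|\,|\pi|\,|\mu|=|\mu|,\qquad |\rho|\,|\pi|\,|\mu|=|\mu|. \]
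They hold exactly when $|\lambda|=|\rho|=1$. The weights do not depend on $\lambda$ or $\rho$, so these equations have exactly one solution for each choice of the other data. This proves part 1.

\subsection{Weak functors}

We mark the structure of the target with primes. The functor on hom-bicategories is a pair $(F,h_F)$. The transformations $\chi$ and $\iota$ exist by Lemma~\ref{bicat}(3), because the homomorphism $F$ preserves products and $1$. The remaining data are invertible elements $\eta_\chi$, $\eta_\iota$ and
\begin{align*}
\omega&\colon Fa\circ\chi\circ(\chi\otimes1)\Rrightarrow\chi\circ(1\otimes\chi)\circ a',\\
\gamma&\colon Fl\circ\chi\circ(\iota\otimes1)\Rrightarrow l',\\
\delta&\colon Fr\adj\Rrightarrow\chi\circ(1\otimes\iota)\circ (r')\adj .
\end{align*}
Put $w(\chi)=1$. The letter $\iota$ occurs once in $\gamma$, so exactly one choice of $w(\iota)$ gives $|\gamma|=1$. We keep these weights for $F$; they do not depend on $\omega$ or $\delta$.

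The two axioms are
\[ F|\pi|\cdot|\omega|^2=|\omega|^3\,|\pi'|,\qquad F|\mu|=|\delta|\,|\omega|\,|\gamma|\,|\mu'|. \]
The cells $\pi,\pi',\mu,\mu',\gamma$ have value 1 and $\omega$ is invertible, so the axioms hold exactly when $|\omega|=|\delta|=1$. This proves part 2.

\subsection{Tritransformations}

There is only one possible component 1-cell. Next we need an adjoint equivalence $\alpha$ from the weak functor $1\otimes F(-)$ to the weak functor $G(-)\otimes1$. These act on 3-cells by $\xi F$ and $\xi G$. By Lemma~\ref{bicat}, $\alpha$ exists exactly when $\xi F=\xi G$, and it then amounts to $\eta_\alpha$. The remaining data are invertible elements
\begin{align*}
\Pi&\colon(\chi_G\otimes1)\circ (a')\adj\circ(1\otimes\alpha)\circ a'\circ(\alpha\otimes1)
\Rrightarrow\alpha\circ(1\otimes\chi_F)\circ a',\\
M&\colon\alpha\circ(1\otimes\iota_F)\circ (r')\adj\Rrightarrow(\iota_G\otimes1)\circ (l')\adj .
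\end{align*}
Every letter here except $\alpha$ already has a weight. Since $\alpha$ occurs twice in the source of $\Pi$ and once in the target, exactly one choice of $w(\alpha)$ gives $|\Pi|=1$. We keep this weight; it does not depend on $M$.

All the named cells of $F$, of $G$ and of the target have value 1. So the three axioms are
\[ |\Pi|^2=|\Pi|^2,\qquad |\Pi|=|M|,\qquad |\Pi|=|M|. \]
They hold exactly when $|M|=1$. This proves part 3.

\subsection{Trimodifications and perturbations}

A trimodification from $\alpha$ to $\beta$ has only one possible component 2-cell $m_\star$, to which we give weight 1. Its other datum is an invertible element
\[ m\colon(1\otimes m_\star)\circ\alpha\Rrightarrow\beta\circ(m_\star\otimes1). \]
The two axioms are
\[ |m|^2\,|\Pi_\beta|=|\Pi_\alpha|\,|m|,\qquad |m|\,|M_\beta|=|M_\alpha|. \]
Each says that $|m|=1$. This proves part 4.

By part 4, a perturbation goes from some $m$ to itself. It is a 3-cell $x$ subject to the one axiom $xm=mx$, which always holds. This proves part 5, and completes the proof of Theorem~\ref{cells}.

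\subsection{Overall structure}\label{overall}

By Theorem~\ref{cells}(3), each $\xi_j$ is a map of globular sets. We need little about the usual composites and identities \cite{thesis,book}. Weak functors act on 3-cells by composition of functions, so $\xi$ preserves their composites and identities. The identity functor has $\chi$ equal to the identity adjoint equivalence. The adjoint equivalence $\chi$ of a composite functor $GF$, and the adjoint equivalences of the tritransformations $1_F$ and $\beta\alpha$, are respectively
\begin{equation}\label{composites}
G\chi_F\circ\chi_G,\qquad r\adj\circ l,\qquad
a\circ(\beta\otimes1)\circ a\adj\circ(1\otimes\alpha)\circ a,
\end{equation}
where $a,l,r$ belong to the target.

\begin{thm}[Cheng--Gurski]\label{main}\leavevmode
\begin{enumerate}
\item The truncation $\Tri{1}$ fails to be a category.
\item The truncation $\Tri{2}$ fails to be a bicategory.
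\item The truncation $\Tri{3}$ carries a tricategory structure for which $\xi_3$ is a functor and a triequivalence.
\item The map $\xi_4$ cannot be a tetra-equivalence.
\end{enumerate}
\end{thm}

\begin{proof}
We begin with part 3. The definition of a tricategory asks for certain 2-cells: identities and units, composites in both directions, and the components of $a,l,r$ and their adjoints. Since $\xi$ preserves composites and identities and $\CMon_1$ is a category, each of these has to join two weak functors with the same image under $\xi$. So it exists by Theorem~\ref{cells}(3). We take the usual identities and composites, and otherwise take the tritransformation with $\eta_\alpha=\Pi=1$.

All the remaining data are 3-cells between parallel 2-cells. By Theorem~\ref{cells}(4) they exist uniquely, and hence are invertible. Every axiom is an equation between parallel 3-cells, so it holds. This includes the axioms for the hom-bicategories and for the functors, transformations, adjunctions and modifications in the definition. Thus $\Tri{3}$ is a tricategory.

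The map $\xi_3$ preserves composites and identities of 1-cells, and all higher cells of $\CMon_3$ are identities, so $\xi_3$ is a strict functor. By Theorem~\ref{cells}(1) and (2), it is surjective on objects and on the 1-cells between any two objects. By (3) and (4), the category of tritransformations $F\Rightarrow G$ is empty if $\xi F\ne\xi G$, and is equivalent to the terminal category if $\xi F=\xi G$. The corresponding category in $\CMon_3$ is empty or terminal in the same two cases. Hence $\xi_3$ is a triequivalence.

One example settles the other three parts. Use Theorem~\ref{cells} to define $T$ and $F\colon T\to T$ as follows.
\begin{itemize}
\item The monoid of $T$ is the infinite cyclic group on $t$. We take $\eta_l=t$, and the other seven elements to be $1$.
\item The homomorphism $\xi F$ is the identity. We take $h_F=t$, and the other three elements to be $1$.
\end{itemize}
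Since $d=1$, the hom-bicategory is strict. So the identity adjoint equivalence has unit $1$, and units multiply when adjoint equivalences are composed. Reversing an adjoint equivalence does not change its unit, as $\varepsilon^{-1}=\eta$. Applying a weak functor $(H,h)$ changes the unit $\eta$ to $\varphi_H^{-1}H(\eta)\,h=h^2H(\eta)$.

By \eqref{composites}, the functor $F\circ1_T$ has $\eta_\chi=t^2$, whereas $F$ has $\eta_\chi=1$. So $F\circ1_T\neq F$, which proves part 1. Similarly, the adjoint equivalence of $1_F$ has unit $t$, whereas that of $1_F1_F$ has unit $t^2$. So $1_F1_F\neq1_F$, which is impossible for 2-cells of a bicategory and proves part 2.

Finally, $1$ and $t$ are distinct perturbations from the identity trimodification of $1_F$ to itself, and they have the same image under $\xi_4$. This proves part 4, whatever tetracategory structure is put on $\Tri{4}$.
\end{proof}

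\begin{rem}
Changing the composition would not turn $\xi_1$ or $\xi_2$ into an equivalence. By Theorem~\ref{cells}(2) and (3), neither map is injective on parallel cells of top dimension.
\end{rem}

\begin{rem}\label{correction}
In \cite[Theorem 1.1(3)]{cg2}, a tritransformation $F\Rightarrow G$ is said to force the distinguished elements $m_F$ and $m_G$ of the local functors to be equal. In our notation this condition is $h_F=h_G$. Theorem~\ref{cells}(3) shows that it is not forced. If it were, the functors $F$ and $1_T$ above would have the same image under $\xi$ and no tritransformation between them, so $\xi_3$ would not be a triequivalence.

The discrepancy can be located. Written out, $|\omega|=1$ says
\[ \omega=\frac{F(w(a))}{h_F\,w(a')}, \]
so $\omega$ depends on $h_F$. In the first tritransformation axiom, the ratio of $\omega_F$ to $\omega_G$ cancels the naturality cell $h_G/h_F$ of $\alpha$. The equation for $\omega$ in \cite[Section 1.3]{cg2} lacks this dependence.
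\end{rem}

\appendix
\section{Appendix: the named cells in the axioms}

The table lists, with multiplicity, the named cells on the two sides of each axiom in the definitions \cite{thesis,book}. It is obtained by reading off the labelled faces of the diagrams; every other face is structural. The diagrams are also reproduced in \cite{cg2}: see its Sections A.1 and A.2 for the first five rows, and its Theorems 3.3 and 3.4 for the rest.
\[
\begin{array}{l|l|l}
\text{axiom}&\text{one side}&\text{other side}\\ \hline
\text{tricategory 1}&\pi,\ \pi,\ \pi&\pi,\ \pi,\ \pi\\
\text{tricategory 2}&\lambda,\ \pi,\ \mu&\mu\\
\text{tricategory 3}&\rho,\ \pi,\ \mu&\mu\\ \hline
\text{functor 1}&F\pi,\ \omega,\ \omega&\omega,\ \omega,\ \omega,\ \pi'\\
\text{functor 2}&F\mu&\delta,\ \omega,\ \gamma,\ \mu'\\ \hline
\text{tritransformation 1}&\Pi,\ \Pi,\ \pi',\ \pi',\ \omega_F&\Pi,\ \Pi,\ \pi',\ \pi',\ \omega_G\\
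\text{tritransformation 2}&\Pi,\ \mu',\ \gamma_F,\ \lambda'&M,\ \gamma_G,\ \lambda'\\
\text{tritransformation 3}&\Pi,\ \rho',\ \rho',\ \delta_F&M,\ \mu',\ \delta_G\\ \hline
\text{trimodification 1}&m,\ m,\ \Pi_\beta&\Pi_\alpha,\ m\\
\text{trimodification 2}&m,\ M_\beta&M_\alpha
\end{array}
\]
In the three tritransformation rows, some of the cells other than $\Pi$ and $M$ appear as inverses or mates. Those cells already have value 1 when these rows are used, so this makes no difference.

\end{document}
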